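\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\rr}{{\bm r}}
\begin{document}
\title{Decay of Phase Coherence for Trapped Interacting Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exponential bound on the one-body density matrix of a finite,
inhomogeneous Bose system, valid at any temperature and for any
velocity-independent interaction. For trapped gases with finite-range
repulsion, it shows that the condensate number stays bounded in the
one-dimensional thermodynamic limit. In two dimensions it gives algebraic
decay with every exponent below $1/n\lambda^2$, the inverse peak phase-space
density, so that the condensate fraction vanishes as a power of the particle
number. The same holds for the Bose-Hubbard model. For finite elongated
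clouds with a self-averaging density, the quasicondensate formula becomes a
rigorous upper bound at large particle number. The known limit on the length
of a weakly depleted Thomas-Fermi condensate is lowered about tenfold.
\end{abstract}

\maketitle

Hohenberg's theorem \cite{Hohenberg} excludes condensation of a uniform Bose
gas in dimension $D\le2$ at any temperature $T=1/\beta>0$
($\hbar=k_{\rm B}=1$). It rests on the Bogoliubov inequality, and it says
little about how fast coherence is lost. The harmonic theory of phase
fluctuations \cite{Kane} predicts much more. At low temperature and large
distance $r$, the one-body density matrix should behave as
\begin{equation}
\gamma\propto e^{-mTr/2n}\quad(D=1),\qquad
\gamma\propto r^{-1/n\lambda^2}\quad(D=2),
\label{harmonic}
\end{equation}
where $m$ is the mass, $n$ the density, and $\lambda=\sqrt{2\pi/mT}$. The
same approximation underlies the theory of trapped quasicondensates
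\cite{Petrov}.

The inequalities available for trapped gases are far weaker than
(\ref{harmonic}). Fischer \cite{Fischer,Fischer2} obtained an
interaction-independent version of Hohenberg's inequality for a localized
condensate containing $N_0$ of the $N$ particles. For a one-dimensional (1D)
Thomas-Fermi cloud of half-length $L$, with $F=N_0/N$ close to one, it gives
\begin{equation}
L/\lambda\le 6.0\,\sqrt{N-N_0}\,.
\label{old}
\end{equation}
In a 2D trap, the Bogoliubov inequality bounds the zero-momentum fraction by
a multiple of $1/\ln N$, and the passage to other orbitals assumes a bounded
density \cite{Mullin}. Bounds of the form (\ref{harmonic}) can be obtained
from the complex rotations of McBryan and Spencer \cite{MS}, which Koma and
Tasaki \cite{KT} carried over to lattice fermions. That method needs bounded
local operators. Benassi, Fr\"ohlich, and Ueltschi \cite{BFU}, who gave it a
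general form, left bosonic systems such as the Bose-Hubbard model as an open
problem. Apart from exactly solved models, the exponential or algebraic
bounds known to us for bosons with unbounded occupation numbers require high
temperature or low density \cite{SU,Tong}.

Here we extend the complex rotation to such bosons. Two steps make this
possible. We let the rotation depend on imaginary time, which absorbs the
unbounded field operators and yields the general inequality (\ref{main}). We
then prove that the local density approximation is an upper bound on the
coarse-grained density of a repulsive gas. Together these turn both laws
(\ref{harmonic}), including their coefficients, into the rigorous bounds
(\ref{2D}) and (\ref{1D}). Finally we return to the Thomas-Fermi cloud, and
replace (\ref{old}) by (\ref{Fstar}) and (\ref{new}).

We consider bosons with the Hamiltonian
$\hat H=-\sum_i\nabla_i^2/2m+V(\rr_1,\dots,\rr_N)$, defined as a quadratic
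form. The potential $V$ is real, symmetric, and bounded below for each $N$,
and it may contain walls and hard cores. We assume that
$Z=\Tr e^{-\beta\hat H}$ is finite. The ensemble is canonical or grand
canonical; in the latter case $\hat H$ includes the chemical potential and
$N$ denotes the mean particle number, assumed finite. No quasi-averages are
used. The condensate number $N_0$ is the largest eigenvalue of
$\gamma(\rr,\rr')=\langle\hat\Phi^\dagger(\rr')\hat\Phi(\rr)\rangle$, and
$n(\rr)$ is the density. For a function $f$ we write $\hat f=\sum_if(\rr_i)$,
and $\hat N_A$ counts the particles in a region $A$.

The coherence between two regions is measured by
\begin{equation}
\Gamma(A,B)=\Big(\int_A\!d^Dr\!\int_B\!d^Dr'\,|\gamma(\rr,\rr')|^2\Big)^{1/2}
\le\langle\hat N_A\rangle^{1/2}\langle\hat N_B\rangle^{1/2}.
\label{Gamma}
\end{equation}
If space is divided into cells $A_i$, and $u_i$ is the restriction of an
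orbital $u$ to $A_i$, then
$\langle u,\gamma u\rangle\le\sum_{ij}\|u_i\|\,\Gamma(A_i,A_j)\,\|u_j\|$.
Hence $N_0$ is bounded by a matrix norm,
\begin{equation}
N_0\le\big\|\big(\Gamma(A_i,A_j)\big)_{ij}\big\|
\le\sup_i\sum_j\Gamma(A_i,A_j).
\label{cells}
\end{equation}

Let $\varphi(\rr)$ be real, bounded, and Lipschitz, and put
$\varphi_{AB}=\inf_A\varphi-\sup_B\varphi$. Define
$\hat X_\pm(\rr)=e^{\pm\hat\varphi}\hat\Phi(\rr)e^{-\beta\hat H/2}
e^{\mp\hat\varphi}$. In each sector of fixed particle number $\hat\varphi$ is
bounded, so cyclicity of the trace gives
$Z\gamma(\rr,\rr')=\Tr[\hat X_+(\rr)\hat X_-(\rr')^\dagger]$. We apply the
Cauchy-Schwarz inequality for the Hilbert-Schmidt norm $\|\cdot\|_2$, use
$e^{\pm\hat\varphi}\hat\Phi(\rr)
=e^{\mp\varphi(\rr)}\hat\Phi(\rr)e^{\pm\hat\varphi}$, and integrate over $A$
and $B$:
\begin{equation}
Z\,\Gamma(A,B)\le e^{-\varphi_{AB}}\,
\big\|\hat N_A^{1/2}e^{\hat\varphi}e^{-\beta\hat H/2}e^{-\hat\varphi}\big\|_2\,
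\big\|\hat N_B^{1/2}e^{-\hat\varphi}e^{-\beta\hat H/2}e^{\hat\varphi}\big\|_2 .
\label{CS}
\end{equation}
Bounding $\hat N_A$ by its norm would cost a factor $N$ and destroy any power
law. Instead we pick a number $M_A>0$ and a bounded Lipschitz function
$h_A\ge0$ with $h_A\ge1/M_A$ on $A$. Since $x\le e^{x-1}$,
\begin{equation}
\hat N_A\le M_A\,e^{\hat h_A-1},
\label{absorb}
\end{equation}
and likewise for $B$.

The extra exponential can be built up gradually in imaginary time. Fix the
particle number and drop the index $A$. For $0\le\tau\le\beta/2$ put
$f_\tau=\varphi+\tau Th$ and
$\hat K_\tau=e^{\hat f_\tau}e^{-\tau\hat H}e^{-\hat\varphi}$, so that
$\hat K_0=1$. The potential commutes with $\hat f_\tau$, and for the kinetic
energy we have the identity
\[
{\rm Re}\,\nabla_i(e^{2\hat f}\psi^*)\cdot\nabla_i\psi
=|\nabla_i(e^{\hat f}\psi)|^2-|\nabla f(\rr_i)|^2\,|e^{\hat f}\psi|^2 .
\]
Therefore every vector $\Psi_\tau=\hat K_\tau\Psi$ obeys, for $\tau>0$,
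\begin{equation}
\frac{d}{d\tau}\|\Psi_\tau\|^2\le
-2\langle\Psi_\tau,(\hat H-\hat w)\Psi_\tau\rangle,\qquad
w=Th+\frac1{2m}\Big(|\nabla\varphi|+\frac12|\nabla h|\Big)^2 .
\label{w}
\end{equation}

Now evolve $k$ orthonormal vectors $\Psi^i$, and form the matrices
$G_{ij}=\langle\Psi^i_\tau,\Psi^j_\tau\rangle$ and
$Y_{ij}=\langle\Psi^i_\tau,(\hat H-\hat w)\Psi^j_\tau\rangle$. The matrix $G$
is positive definite, because $\hat K_\tau$ is injective. Since (\ref{w})
holds for all linear combinations, $dG/d\tau\le-2Y$, and so
\[
\frac{d}{d\tau}\ln\det G\le-2\Tr(G^{-1}Y)\le-2(E_1+\dots+E_k).
\]
Here $E_1\le E_2\le\dots$ are the eigenvalues of $\hat H-\hat w$. The last
step is the variational principle, since $\Tr(G^{-1}Y)$ is the trace of
$\hat H-\hat w$ over a $k$-dimensional subspace. Choose the $\Psi^i$ to be the
leading right singular vectors of $\hat K_{\beta/2}$, with singular values
$\sigma_i$. Integration over $\tau$ gives
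$\prod_{i\le k}\sigma_i^2\le\prod_{i\le k}e^{-\beta E_i}$ for every $k$. For
nonincreasing positive sequences, inequalities between all partial products
imply the same inequality between the sums \cite{Weyl}. Thus \cite{Davies}
\begin{equation}
\big\|e^{\hat\varphi+\hat h/2}e^{-\beta\hat H/2}e^{-\hat\varphi}\big\|_2^2
\le\Tr e^{-\beta(\hat H-\hat w)} .
\label{HS}
\end{equation}
This may be summed over particle numbers, and it also holds with
$\varphi\to-\varphi$.

Combining (\ref{CS}), (\ref{absorb}), and (\ref{HS}), we arrive at the
central inequality,
\begin{equation}
\Gamma(A,B)\le\sqrt{M_AM_B}\,
\exp\Big(-\varphi_{AB}-1+\frac{{\cal W}[w_A]+{\cal W}[w_B]}2\Big),\qquad
{\cal W}[w]=\ln\frac{\Tr e^{-\beta(\hat H-\hat w)}}{Z},
\label{main}
\end{equation}
where $w_A$ and $w_B$ are given by (\ref{w}) with $h=h_A$ and $h=h_B$. The
gain $\varphi_{AB}$ is linear in the trial function. The cost is the response
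of the free energy to a one-body potential that is quadratic in it. We shall
evaluate the cost in two ways:
\begin{equation}
{\cal W}[w]=\beta\int_0^1\!ds\int\!d^Dr\,w(\rr)\,n_s(\rr),\qquad
{\cal W}[w]\le\ln\big\langle e^{\beta\hat w}\big\rangle .
\label{cost}
\end{equation}
In the first relation, $n_s$ is the equilibrium density for
$\hat H-s\hat w$. The second is the Golden-Thompson inequality. It shows that
the coherence is limited by the statistics of the particle positions alone,
whatever interaction produced them.

We first apply (\ref{main}) to the thermodynamic limit of a trapped gas, in
the grand canonical ensemble at fixed $T$. Let
\begin{equation}
V=\sum_{i<j}v(\rr_i-\rr_j)-\sum_i\mu(\rr_i),\qquad
\mu(\rr)=\mu_0-U(\rr/R),\qquad R\to\infty .
\label{model}
\end{equation}
The trap $U\ge0$ is continuous, vanishes at the origin, and grows at least
like a positive power at infinity. The interaction $v\ge0$ vanishes beyond a
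distance $r_0$ and exceeds a positive constant near the origin. Hard cores are
allowed, and so is a repulsive contact interaction in 1D. Neither $v$ nor the
density is assumed small.

Let $P_\ell(\mu)$ be $T$ times the logarithm of the grand partition function
of a cube of side $\ell$, with Dirichlet walls and constant $\mu$. The
pressure $p(\mu)=\lim_{\ell\to\infty}P_\ell(\mu)/\ell^D$ exists and is finite
for all $\mu$ \cite{Ruelle}. It is convex and increasing, and it tends to zero
as $\mu\to-\infty$. We call its right derivative $n_{\rm h}(\mu)$. This is the
density of the homogeneous gas (of the denser phase, if two coexist). It is
right-continuous and also tends to zero as $\mu\to-\infty$.

To use the first relation in (\ref{cost}) we need the following density bound.
{\em Given $\bar\mu$ and $\epsilon>0$, there are $\ell$ and $\delta>0$ with
this property. Let $\mu(\rr)\le\bar\mu$ be any bounded modification of the
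profile in (\ref{model}) such that $p(\mu(\rr))$ varies by at most $\delta$ on
every cube of side $3\ell$. Then every cube $Q$ of side $\ell$ satisfies}
\begin{equation}
\langle\hat N_Q\rangle\le\ell^D\,[\,n_{\rm h}(\mu_Q^++\epsilon)+\epsilon\,].
\label{LDA}
\end{equation}
Here cubes are parallel to the axes, and $\mu_Q^\pm$ are the supremum and
infimum of $\mu(\rr)$ on the concentric cube of side $3\ell$.

For the proof, let $\omega$ be the Gibbs state. It minimizes
$\Omega[\omega]=\Tr(\omega\hat H)-TS[\omega]$, where $S$ is the entropy. Let
$N_{\max}<\infty$ be the supremum of $\langle\hat N_Q\rangle$ over all cubes
of side $\ell$. Take $\ell>\max(\lambda,2r_0)$ and $b=\sqrt{\ell\lambda}$.
Choose an angle $\theta(\rr)$ equal to $\pi/2$ on $Q$ and to zero outside the
concentric cube of side $\ell+2b$, with $|\nabla\theta|\le\pi/2b$. The
one-particle isometry $u\mapsto(u\sin\theta,\,u\cos\theta)$ maps $\omega$ to a
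state of equal entropy on the product of two Fock spaces \cite{Lewin}. Call
its marginals $\omega_1$ and $\omega_2$. Their reduced density matrices are
those of $\omega$, multiplied in each argument by $\sin\theta$ and
$\cos\theta$, respectively.

We compare $\Omega[\omega_1]+\Omega[\omega_2]$ with $\Omega[\omega]$ term by
term. The one-body potential energy is unchanged. The interaction energy does
not increase, because $v\ge0$ and
$\sin^2\!\theta\sin^2\!\theta'+\cos^2\!\theta\cos^2\!\theta'\le1$. The kinetic
energy increases by $\int n|\nabla\theta|^2/2m$. The entropy does not
decrease, by subadditivity. Hence
\begin{equation}
\Omega[\omega_1]+\Omega[\omega_2]\le\Omega[\omega]+\zeta N_{\max},\qquad
\zeta=\frac{3^D\pi^2}{8mb^2}.
\label{split}
\end{equation}
The state $\omega_2$ has no particles in $Q$. We fill this hole with the Gibbs
state of the concentric Dirichlet cube of side $\ell-2r_0$, at chemical
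potential $\mu_Q^-$. The two parts do not interact, so minimality of $\omega$
gives
\[
\Omega[\omega]\le\Omega[\omega_2]-P_{\ell-2r_0}(\mu_Q^-).
\]
The state $\omega_1$ lives in the Dirichlet cube of side $\ell+2b$, and its
mean particle number is at least $\langle\hat N_Q\rangle$. The variational
principle for that cube gives
\[
\Omega[\omega_1]-\epsilon\langle\hat N_Q\rangle
\ge-P_{\ell+2b}(\mu_Q^++\epsilon).
\]
When these two bounds are inserted in (\ref{split}), the exterior term
$\Omega[\omega_2]$ cancels:
\begin{equation}
\epsilon\langle\hat N_Q\rangle\le
P_{\ell+2b}(\mu_Q^++\epsilon)-P_{\ell-2r_0}(\mu_Q^-)+\zeta N_{\max}.
\label{local}
\end{equation}

As $\ell\to\infty$, both $P_{\ell+2b}/\ell^D$ and $P_{\ell-2r_0}/\ell^D$ tend
to $p$. The convergence is uniform on $(-\infty,\bar\mu+\epsilon]$, because
these functions are nonnegative and monotone, while $p$ is continuous and
vanishes at $-\infty$. By convexity,
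$p(\mu_Q^++\epsilon)-p(\mu_Q^-)\le
\epsilon\,n_{\rm h}(\mu_Q^++\epsilon)+\delta$. Since $\zeta\to0$, the supremum
of (\ref{local}) over $Q$ shows that $N_{\max}=O(\ell^D)$. The last term in
(\ref{local}) is therefore $o(\ell^D)$, uniformly in the profile. Taking
$\delta=\epsilon^2/2$ and $\ell$ large proves (\ref{LDA}).

The function $p(\mu_0-U(\cdot))$ is uniformly continuous, and $p$ is Lipschitz
on $(-\infty,\bar\mu]$. For all large $R$, the bound (\ref{LDA}) thus applies
to each profile $\mu+sw$ with $0\le s\le1$, provided that
$0\le w\le\bar\mu-\mu_0$ and that $w$ varies little enough on cubes of side
$3\ell$. Summing over a grid of cubes, we find
\begin{equation}
{\cal W}[w]\le\beta\int_0^1\!ds\sum_Q\ell^D\,\big(\sup_Qw\big)\,
\big[\,n_{\rm h}\big((\mu+sw)_Q^++\epsilon\big)+\epsilon\,\big].
\label{Wbound}
\end{equation}
From now on $A$ and $B$ are cubes of side $\lambda$, with centers $\rr_1$ and
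$\rr_2$ a distance $r$ apart. We take $M_A=M_B=M$ and $h_{A,B}=\chi_{A,B}/M$.
Here $\chi_{A,B}\ge0$ are translates of a fixed Lipschitz function of compact
support, equal to one on the cube. Constants $C$ and terms $O(1)$ do not
depend on $R$, $\rr_1$, or $\rr_2$. It suffices to treat large $r$, since
$\Gamma\le C$ by (\ref{Gamma}) and (\ref{LDA}).

In two dimensions, fix $\mu_i\le\mu_0$ and $n_i>n_{\rm h}(\mu_i)$ for $i=1,2$.
Suppose that $\mu(\rr)\le\mu_i$ within a distance $r/3$ of $\rr_i$. Choose
$\epsilon$ so that $n_{\rm h}(\mu_i+2\epsilon)+\epsilon\le n_i$, put
$\bar\mu=\mu_0+\epsilon$, and let
\[
\varphi(\rr)=\eta_1\,g(|\rr-\rr_1|)-\eta_2\,g(|\rr-\rr_2|),\qquad
g(\rho)=\max\Big\{0,\ \ln\frac{r}{4\max(\rho,a)}\Big\}.
\]
For large fixed $a$ and $M$, the functions $w_{A,B}$ are uniformly small, and
in particular less than $\epsilon$. Then (\ref{Wbound}) applies. Replacing the
sum over cubes by an integral costs only $O(1)$, because $\rho^{-2}$ varies by
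$O(\ell\rho^{-3})$ across a cube. With $\beta/2m=\lambda^2/4\pi$, we obtain
\[
\varphi_{AB}=(\eta_1+\eta_2)\ln\frac r\lambda+O(1),\qquad
{\cal W}[w_{A,B}]\le
\frac{\lambda^2}2\,(n_1\eta_1^2+n_2\eta_2^2)\ln\frac r\lambda+O(1).
\]
The best choice of the $\eta_i$ in (\ref{main}) gives, for all large $R$,
\begin{equation}
\Gamma(A,B)\le C\,(1+r/\lambda)^{-(\eta_1+\eta_2)/2},\qquad
\eta_i=\frac1{n_i\lambda^2}.
\label{2D}
\end{equation}
Each end point contributes half of its local exponent. In particular
$\Gamma\le C(1+r/\lambda)^{-\eta}$ throughout the trap, for every
$\eta<1/n_c\lambda^2$, where $n_c=n_{\rm h}(\mu_0)$ is the homogeneous density
at the central chemical potential.

If $r$ exceeds a sufficiently large multiple of $R$, one of the two disks lies
in the far tail of the cloud. There we may take $n_i\lambda^2=1/6$, so that
$\Gamma\le C(r/\lambda)^{-3}$. The sum in (\ref{cells}) thus converges, and for
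$\eta<2$ it is at most $C(R/\lambda)^{2-\eta}$. Since $N$ grows at least like
$R^2$ \cite{number},
\begin{equation}
F\le C\,N^{-\eta/2}\qquad\mbox{for every }
0<\eta<\min\Big(2,\frac1{n_c\lambda^2}\Big).
\label{F2D}
\end{equation}
This replaces $1/\ln N$ by a power. It holds for the most highly occupied
orbital, and it needs no hypothesis on the density.

In one dimension, let $\varphi$ fall from $A$ to $B$ with slope $q$. We switch
the slope on and off linearly over a length $a$, and keep $\varphi$ constant
outside the gap between $A$ and $B$. For large fixed $a$ and $M$, the bound
(\ref{Wbound}) applies with $\bar\mu=\mu_0+q^2/2m+\epsilon$. Then
$\varphi_{AB}=qr+O(1)$, and the integral over $s$ gives
\[
{\cal W}[w_{A,B}]\le\beta r\Big[p\Big(\mu_0+\frac{q^2}{2m}+2\epsilon\Big)
-p(\mu_0+2\epsilon)+\frac{\epsilon q^2}{2m}\Big]+O(1).
\]
As $\epsilon$ is arbitrary, we have for all large $R$
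\begin{equation}
\Gamma(A,B)\le C\,e^{-r/\xi}\qquad\mbox{whenever}\quad
0<\frac1\xi<\sup_{q>0}\Big\{q-\beta\Big[p\Big(\mu_0+\frac{q^2}{2m}\Big)
-p(\mu_0)\Big]\Big\}.
\label{1D}
\end{equation}
The supremum is positive, because the square bracket is $O(q^2)$. By
(\ref{cells}), {\em the condensate number $N_0$ itself stays bounded} as
$N\to\infty$.

The choice $q=mT/n_c$ shows that the supremum is at least
$(mT/n_c)[1-n_{\rm h}(\mu_0+mT^2/2n_c^2)/2n_c]$. This reduces to the rate
$mT/2n_c$ of (\ref{harmonic}) when the small shift of the chemical potential
leaves the density unchanged to leading order. For impenetrable bosons with
$\mu>0$, the exact rate is
$\int(dk/2\pi)\ln|\coth[\beta(k^2/2m-\mu)/2]|$ \cite{Its}, which is also
asymptotic to $mT/2n$ as $T\to0$. The rate in (\ref{1D}) therefore cannot be
improved by any constant factor.

These proofs apply unchanged to a periodic box with $U=0$. They also cover
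rough confinement, such as disorder or walls of any shape, as long as
$\mu(\rr)\le\mu_0$. In that case we leave the hole $Q$ empty, which removes the
term $P_{\ell-2r_0}$ from (\ref{local}). The result is
$N_{\max}/\ell^D\le p(\bar\mu+\epsilon)/\epsilon+o(1)$, with no condition on the
variation of $\mu(\rr)$. Hence (\ref{2D}) holds with any
$n_1=n_2>\inf_{\epsilon>0}p(\mu_0+\epsilon)/\epsilon$. In 1D, a sufficiently
small $q$ still gives exponential decay.

For the Bose-Hubbard model on $\mathbb Z^D$, with hopping $J>0$ and on-site
repulsion, only the two kinetic identities change. First, the Hermitian part
of $e^{\hat f}\hat He^{-\hat f}$ has hopping amplitudes $J\cosh(f_x-f_y)$.
Since $\pm(\hat b_x^\dagger\hat b_y+{\rm h.c.})\le\hat N_x+\hat N_y$, the
estimate (\ref{w}) holds with
\[
w_x=Th_x+J\sum_{y:\,|y-x|=1}
\Big[\cosh\Big(|\varphi_x-\varphi_y|+\frac12|h_x-h_y|\Big)-1\Big].
\]
Second, the splitting in (\ref{split}) multiplies the hopping by
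$\cos(\theta_x-\theta_y)$, which again costs $O(N_{\max}/b^2)$. Thus
(\ref{1D}) holds with $2J(\cosh q-1)$ in place of $q^2/2m$. In 2D, $w_x$ differs
from $J|\nabla\varphi|^2$ by terms whose sum is $O(1)$, so (\ref{2D}) and
(\ref{F2D}) hold with $m=1/2J$. Taking single sites for $A$ and $B$, we get
\begin{equation}
|\langle\hat b_x^\dagger\hat b_y\rangle|\le C\,(1+|x-y|)^{-\eta}\qquad
\mbox{for every }\eta<\frac{T}{4\pi Jn_c},
\label{BH}
\end{equation}
in a large trap or periodic box. By the preceding paragraph, algebraic decay
with a smaller exponent holds uniformly on all finite subsets of
$\mathbb Z^2$. This answers the question of Ref.~\cite{BFU} for the square
lattice.

We now turn to finite elongated clouds, in which $F$ can be of order one. Here
the ensemble is canonical, $V$ is again arbitrary, and the transverse motion
need not be frozen out. Consider a sequence of systems with $N\to\infty$,
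half-length $L$ along $z$, and a fixed value of
\begin{equation}
t=\frac{mTL^2}{N}=\frac{2\pi L^2}{N\lambda^2}.
\end{equation}
We assume only that the axial density is self-averaging. That is, with
$x=z/L$, the average $N^{-1}\sum_if(x_i)$ tends in probability to
$\int f\nu\,dx$ for every bounded continuous $f$. The normalized profile $\nu$
is continuous and positive on $(-1,1)$, and zero outside.

Let $A$ and $B$ be slabs, given by two separated subintervals of $(-1,1)$ with
weights $\nu_A=\int_A\nu\,dx$ and $\nu_B$. Put $I=\int dx/\nu$, integrated over
the gap between them. Let $\varphi$ fall across the gap with
$|d\varphi/dx|=t/\nu$, and be constant elsewhere, so that $\varphi_{AB}=tI$.
Take $M_A=N\nu_A$ and $h_A=\chi_A(x)/M_A$, with $\chi_A\ge0$ bounded, Lipschitz,
and equal to one on $A$. Then
\[
\beta\hat w_A=\frac1N\sum_i\Big[\frac{\chi_A(x_i)}{\nu_A}
+\frac{\varphi'(x_i)^2}{2t}\Big]+O(1/N).
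\]
This is uniformly bounded, and the summand has only two points of
discontinuity. It therefore converges in probability, and the second relation
in (\ref{cost}) gives
$\limsup{\cal W}[w_A]\le\nu_A^{-1}\int\chi_A\nu\,dx+tI/2$. We treat $B$ in the
same way, and let $\chi_{A,B}$ decrease to indicator functions. Inequality
(\ref{main}) becomes
\[
\limsup_{N\to\infty}\Gamma(A,B)/N\le\sqrt{\nu_A\nu_B}\,e^{-tI/2}.
\]
We insert this in (\ref{cells}) for a finite partition. For equal or adjacent
cells, and for the region $|x|\ge1$, we use (\ref{Gamma}). As the partition is
refined, the bounding kernel converges in Hilbert-Schmidt norm, by dominated
convergence. We conclude that
\begin{equation}
\limsup_{N\to\infty}F\le F_*(t)=\mbox{largest eigenvalue of }
\sqrt{\nu(x)\nu(x')}\,
\exp\Big(-\frac t2\,\Big|\int_x^{x'}\!\frac{dy}{\nu(y)}\Big|\Big).
\label{Fstar}
\end{equation}
This kernel is the quasicondensate density matrix of Petrov, Shlyapnikov, and
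Walraven \cite{Petrov}, who derived it for weak coupling by neglecting density
fluctuations. By (\ref{Fstar}), no interaction can produce a larger condensate
fraction with the same self-averaging profile.

For the Thomas-Fermi profile $\nu=\frac34(1-x^2)$, put $x=\tanh u$ and
$\kappa=2t/3$. The operator in (\ref{Fstar}) is then equivalent to
$\psi\mapsto\frac34\int du'\,e^{-\kappa|u-u'|}\sech^4\!u'\,\psi(u')$. The
positive function $\psi=\sech^\kappa u$ obeys
$\kappa^2\psi-\psi''=\kappa(\kappa+1)\,\psi\sech^2u$, and hence
$\int du'\,e^{-\kappa|u-u'|}\sech^2\!u'\,\psi(u')=2\psi(u)/(\kappa+1)$. Since
$\sech^4\le\sech^2$, the Schur test gives
\begin{equation}
F_*(t)\le\frac{9}{4t+6}.
\label{TF}
\end{equation}

For weak depletion one can do without both the limit $N\to\infty$ and
self-averaging. We use only the data $N_0$, $\Phi_0$, and $n$ that enter
Ref.~\cite{Fischer}, where $\Phi_0$ is the condensate orbital. Let $g_j$ be
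real, bounded Lipschitz functions such that $\Phi_0$ and the orbitals
$g_j\Phi_0$ are orthonormal. Denote their annihilation operators by $\hat b_0$
and $\hat b_j$, and their occupations by $N_0$ and $N_j$. In the Bogoliubov
inequality,
\[
\tfrac12\langle\{\hat A,\hat A^\dagger\}\rangle\,
\langle[[\hat C,\hat H],\hat C^\dagger]\rangle
\ge T\,|\langle[\hat C,\hat A]\rangle|^2,
\]
we take $\hat C=\hat g_j$ and $\hat A=\hat b_0^\dagger\hat b_j$. This adapts
Chester's number-conserving choice for plane waves (see \cite{Mullin}). The
double commutator equals $Nk_j^2/m$, where
$k_j^2=N^{-1}\int n|\nabla g_j|^2$. Because $\gamma\Phi_0=N_0\Phi_0$, we have
$\langle[\hat C,\hat A]\rangle=N_j-N_0$. Also
$\frac12\{\hat A,\hat A^\dagger\}
=\hat N_0\hat N_j+\frac12(\hat N_0+\hat N_j)\le N(\hat N_j+\frac12)$. Therefore
$N_j+\frac12\ge(F-N_j/N)^2\,mT/k_j^2$. The modes are orthogonal, so their
occupations may be added. For $F\ge\frac12$ this gives
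\begin{equation}
N-N_0\ge\sum_j\max\Big\{0,\ (2F-1)^2\,\frac{mT}{k_j^2}-\frac12\Big\}.
\label{modes}
\end{equation}

As in the derivation of (\ref{old}), let $|\Phi_0|^2$ and $n/N$ both have the
axial profile $\nu=\frac34(1-x^2)$. For the $g_j$ we take the nonconstant
regular solutions of $-(\nu g_j')'=(k_jL)^2\nu g_j$. Put
$c(x)=\int_{-1}^x\nu$. A function of zero mean can be written as
$g(x)=\int dy\,[\Theta(x-y)-1+c(y)]\,g'(y)$, with $\Theta$ the step function.
The sum of the inverse eigenvalues is the squared Hilbert-Schmidt norm of the
map $\sqrt\nu\,g'\mapsto\sqrt\nu\,g$, so that
\[
\sum_j\frac1{(k_jL)^2}=\int_{-1}^1\!dx\,\frac{c(1-c)}{\nu}
=\int_{-1}^1\!dx\,\frac{(1-x^2)(4-x^2)}{12}=\frac{19}{45}.
\]
The functions $\sqrt\nu\,g_j'$ solve a Dirichlet Schr\"odinger equation on
$(-1,1)$, with eigenvalues $(k_jL)^2$ and potential
$\frac14[(\ln\nu)']^2-\frac12(\ln\nu)''\ge0$. Hence $k_jL\ge\pi j/2$. With
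$\Lambda=(2F-1)L/\lambda$, the subtractions in (\ref{modes}) then amount to at
most $\int_0^\infty dj\,\min(\frac12,8\Lambda^2/\pi j^2)=4\Lambda/\sqrt\pi$. We
obtain $N-N_0\ge(38\pi/45)\Lambda^2-4\Lambda/\sqrt\pi$, and so
\begin{equation}
(2F-1)\,\frac L\lambda\le0.614\,\sqrt{N-N_0}+0.86\,.
\label{new}
\end{equation}
For $F$ close to one, the coefficient $6.0$ in (\ref{old}) has become
$\sqrt{45/38\pi}$. First-order perturbation theory in (\ref{Fstar}) gives
$F_*=1-19t/45+O(t^2)$, which corresponds to the same coefficient. Any further
reduction would therefore contradict quasicondensate theory.

For the sodium experiment \cite{Goerlitz}, Ref.~\cite{Fischer} uses
$N=1.5\times10^4$ and $L/\lambda=150$, which means $t=3\pi$. With this input,
(\ref{old}) allows $F$ up to $0.96$, whereas (\ref{TF}) gives $F_*<0.21$. This
compares the two bounds on the same Thomas-Fermi model. It is not an analysis
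of the measurement, since we have estimated neither the finite-$N$ correction
to (\ref{Fstar}) nor the effect of a thermal cloud on the profile.

Inequality (\ref{main}) requires only thermal equilibrium and potentials that
depend on the particle positions. The kinetic identity behind (\ref{w}) also
holds for covariant derivatives, so (\ref{main}) and (\ref{Fstar}) extend to
rotating gases. Two limitations remain. The decay laws (\ref{2D})--(\ref{BH})
have been proved for repulsive interactions in the grand canonical ensemble.
They also contain the total density, where the true exponents are expected to
contain the superfluid density, so they should be sharp only when the normal
fraction is small. Replacing the one density by the other, and proving a
matching lower bound in two dimensions, are left open.

\begin{thebibliography}{99}
\bibitem{number} By convexity,
$\beta\alpha N\ge\ln Z(\mu_0)-\ln Z(\mu_0-\alpha)$ for $\alpha>0$. Filling the
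region $|\rr|<R$ with Dirichlet boxes of fixed size, a distance $r_0$ apart,
gives $\ln Z(\mu_0)\ge c_0R^D$ with $c_0>0$. Comparison with the ideal gas
gives $\ln Z(\mu_0-\alpha)\le Ce^{-\beta\alpha}R^D$ for large $\alpha$. Fixing
$\alpha$ large shows that $N/R^D$ is bounded below by a positive constant.
\end{thebibliography}

\end{document}
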